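\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hybrid Jacobian and Gauss-Seidel gradient sliding for sums of many convex functions, with matching lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many objectives are sums of convex terms that differ widely in smoothness and in the cost of a gradient. Gradient sliding methods exploit this by calling the oracles of the terms at different frequencies. With two terms, each oracle need only be called, up to a constant factor, as often as if its term were alone.

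With $m$ terms, the best sliding guarantee known to us loses a factor exponential in $m$, and the true trade-off among the numbers of calls has remained open. We determine it up to a universal constant. We propose a deterministic method in which every oracle is called at its own affine combination of new and old iterates. If the $i$-th term has an $L_i$-Lipschitz gradient and receives $N_i$ calls, the error is at most $2R^2\sum_i L_i/(N_i+1)^2$, where $R$ bounds the initial distance to a solution. We then prove that in high dimension no deterministic method improves on this by more than a constant factor, even if it schedules its calls adaptively. Hence separating $m$ oracles costs a factor of order exactly $\sqrt m$, and accuracy $\eps$ takes $\Theta\big(m+(\sum_i L_i^{1/3})^{3/2}R/\sqrt\eps\big)$ calls in total. We also give matching bounds for ill-conditioned strongly convex problems.
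\end{abstract}

\section{Introduction}
The complexity of minimizing one smooth convex function is classical. In high dimension, $N$ gradient evaluations give an error of order $LR^2/N^2$, and no method does better \cite{NY,Nes}. Here $L$ is the Lipschitz constant of the gradient, and $R$ bounds the distance from the initial point $x^0$ to a solution. Much less is known when the objective has several parts that can be evaluated separately.

We study the problem
\begin{equation}\label{eq:prob}
\min_{x\in\RR^d} F(x)=r(x)+\sum_{i=1}^m f_i(x),
\end{equation}
where $r$ is proper, closed and convex with a cheap proximal map, and each $f_i$ is convex with an $L_i$-Lipschitz gradient. A call to oracle $i$ at a point $x$ returns $f_i(x)$ and $\nabla f_i(x)$. Our question is the following.
\begin{quote}
If oracle $i$ may be called $N_i$ times, for $i=1,\ldots,m$, what is the smallest error that a deterministic method can guarantee?
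\end{quote}
We show that the answer is $\Theta(R^2\sum_i L_i/N_i^2)$, with constants independent of $m$, the $L_i$ and the $N_i$. In other words, the worst-case errors of the individual terms add up.

\subsection{Motivations}
Objectives with many unequal terms are common, and the available methods either ignore the inequality or scale badly with the number of terms.

\subsection*{Motivating examples}
In regression from several data sources, $f_i(x)=\frac12\|A_ix-b_i\|^2$. The constant $L_i=\|A_i\|^2$ and the cost of a gradient both vary with the source. In penalty and smoothing methods, an expensive loss is added to several cheap terms with very large $L_i$. In distributed optimization, each call to oracle $i$ is an exchange with agent $i$, and agents have different communication budgets.

\subsection*{Separating the oracles}
An accelerated gradient method applied to the whole sum calls every oracle about $R\sqrt{\sum_l L_l/\eps}$ times. One would prefer to call oracle $i$ only about $R\sqrt{L_i/\eps}$ times. The difference can be large. For $L_i=i^{-3}$, the accelerated method makes order $mR/\sqrt\eps$ calls in total, whereas we will see that the optimal deterministic number is of order $m+(\log m)^{3/2}R/\sqrt\eps$.

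\subsection{Related works}
Gradient sliding was introduced by Lan \cite{Lan} for a smooth plus a nonsmooth term. Lan and Ouyang \cite{LO} treat two smooth terms with $O(R\sqrt{L_i/\eps})$ calls to oracle $i$; see also \cite{Iva,KBBGS}. These methods nest one loop inside another. The closest result for many terms is due to Kovalev and Borodich \cite{KB}. They apply sliding recursively to $m$ smooth functions and monotone operators. A constant is lost at every level, so their bounds carry a factor exponential in $m$.

Zhang and Jaillet \cite{ZJ} update the dual blocks of a nonsmooth distributed problem at different rates. They use proximal steps with several centers built from past iterates, a device that we borrow. Grimmer \cite{Gri} gives additive bounds for sums of H\"older smooth terms when all terms are evaluated equally often.

On the side of lower bounds, Woodworth and Srebro \cite{WS} show that when all $L_i$ are equal, no deterministic method beats the accelerated method on the whole sum by more than a constant. Their adversary hides the next link of a chain in the terms that have not been called recently. We use this adversary for terms of comparable frequency. Applied to one frequency at a time, it yields the largest contribution of a single frequency, rather than the sum over all of them. We know of no earlier bound that gives the sum.

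Randomization changes the picture. For $\mu$-strongly convex $F$, a total of $m+\sum_i\sqrt{L_i/\mu}$ calls suffices in expectation, up to logarithmic factors \cite{JST}. For a related gap between cyclic and random orders in coordinate descent, see \cite{SY,LS}.

\subsection{Jacobian and Gauss-Seidel gradient evaluation}
A Jacobian scheme evaluates all gradients at one common point. It is easy to analyze, but all oracles then run at the same rate. A Gauss-Seidel scheme evaluates each gradient at the newest iterate. It allows different rates, but a gradient that is kept for many steps becomes stale.

Xu \cite{Xu} reconciles the two schemes for block updates in linearly constrained programming. Each block evaluates the coupling gradient at its own affine combination of new and old iterates, and the weights form a mixing matrix. Proximal terms pay for the resulting discrepancy. A small semidefinite program (SDP), independent of the data, selects the matrix that needs the smallest proximal terms. In that work all blocks are updated equally often.

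We also mix new and old iterates, but for oracles that run at different rates. Each oracle gets its own mixing matrix and its own proximal term. No loops are nested, so no constants are multiplied.

\subsection{Contributions}
\begin{itemize}
\item We give a single-loop method that, for arbitrary budgets $N_i$, has error at most $2R^2\sum_iL_i/(N_i+1)^2$ (Theorem \ref{thm:upper}). It extends to nonsmooth and H\"older smooth terms and to monotone operators, again with additive bounds.
\item We prove a matching lower bound for all deterministic methods (Theorem \ref{thm:lower}) and its strongly convex counterpart (Theorem \ref{thm:sc}). The main new tool is an inequality for chains with links at many scales (Lemma \ref{lem:chain}).
\item We deduce that the overhead of separating $m$ oracles is $\Theta(\sqrt m)$, however far apart the $L_i$ are. This replaces the exponential factor in \cite{KB} and shows that the two-term result of \cite{LO} cannot extend with a constant independent of $m$. We also obtain the optimal total cost for arbitrary costs per call (Corollary \ref{cor:cost}).
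\end{itemize}

\subsection{Outline}
Section \ref{sec:alg} states the method, and section \ref{sec:conv} proves its error bound. Section \ref{sec:choose} treats the choice of the mixing matrices and some extensions. Section \ref{sec:lower} contains the lower bounds, and section \ref{sec:concl} lists what remains open.

\section{Algorithm}\label{sec:alg}
All oracles share a clock $s\in[0,1]$. Oracle $i$ has a grid
$$0=s_{i,0}<s_{i,1}<\cdots<s_{i,N_i}=1.$$
Its $k$-th \emph{window} is $(s_{i,k-1},s_{i,k}]$, of length $\alpha_{i,k}$, and it is called once at the start of each window. Let $0=\tau_0<\cdots<\tau_T=1$ be the union of the grids. The method computes one iterate $z^t$ for each interval $(\tau_{t-1},\tau_t]$, and we set $z(s)=z^t$ on that interval. Define
\begin{equation}\label{eq:mix}
\bar z_{i,k}=\frac1{\alpha_{i,k}}\int_{s_{i,k-1}}^{s_{i,k}}z(s)\,ds,\qquad
\hat x_{i,k}=\frac1{s_{i,k}}\Big(\int_0^{s_{i,k-1}}z(s)\,ds+\alpha_{i,k}\bar z_{i,k-1}\Big),
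\end{equation}
with $\bar z_{i,0}=x^0$. The point $\hat x_{i,k}$ predicts the average of $z$ over $(0,s_{i,k}]$. It uses the new iterates where they exist, in Gauss-Seidel fashion. For the window still to come, it substitutes the mean over the previous window, in Jacobian fashion.

\begin{algorithm}[h]\caption{Hybrid Jacobian and Gauss-Seidel gradient sliding for \eqref{eq:prob}}\label{alg}
\DontPrintSemicolon
\textbf{Initialization:} choose $x^0$, the grids, and weights $\eta_i>0$.\;
\For{$t=1,\ldots,T$}{
\For{every $(i,k)$ with $s_{i,k-1}=\tau_{t-1}$}{
Set $k_i=k$, form $\hat x_{i,k}$ by \eqref{eq:mix}, and compute $g_{i,k}=\nabla f_i(\hat x_{i,k})$.\;}
Compute
\begin{equation}\label{eq:step}
z^t=\argmin_z\ r(z)+\sum_{i=1}^m\Big(\langle g_{i,k_i},z\rangle+\frac{\eta_i}{2\alpha_{i,k_i}}\|z-\bar z_{i,k_i-1}\|^2\Big).
\end{equation}
}
Return $\bar x=\int_0^1z(s)\,ds$.
\end{algorithm}

Oracle $i$ is called exactly $N_i$ times. Step \eqref{eq:step} is one proximal map of $r$, and there are $T\le\sum_iN_i$ such steps. Each call changes one summand in \eqref{eq:step}. By keeping running sums, the method therefore needs $O(1)$ vector operations per call and stores $O(m)$ vectors.

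With $z^0=x^0$, we can write $\hat x_{i,k}=\sum_t w^i_{kt}z^t$. We call $W^i=(w^i_{kt})$ the \emph{mixing matrix} of oracle $i$. Its rows are nonnegative, sum to one, and involve only iterates already computed. For example, the grids $(0,\frac13,1)$ and $(0,\frac16,\frac12,1)$ give, with columns $z^0,\ldots,z^3$,
$$W^1=\begin{bmatrix}1&0&0&0\\0&1/2&1/2&0\end{bmatrix},\qquad
W^2=\begin{bmatrix}1&0&0&0\\0&1&0&0\\0&1/6&5/12&5/12\end{bmatrix}.$$
As this example shows, the grids need not be nested.

\section{Convergence analysis}\label{sec:conv}
We bound the error made by each oracle on each of its windows. We then show that the proximal term of that oracle pays for it, whatever the other oracles do.

\subsection{Notation and preliminary results}
Norms are Euclidean. We write $x_{i,k}=s_{i,k}^{-1}\int_0^{s_{i,k}}z(s)\,ds$ for $k\ge1$, so that $x_{i,N_i}=\bar x$ for every $i$. By \eqref{eq:mix},
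\begin{equation}\label{eq:rel}
s_{i,k}x_{i,k}=s_{i,k-1}x_{i,k-1}+\alpha_{i,k}\bar z_{i,k},\qquad
x_{i,k}-\hat x_{i,k}=\frac{\alpha_{i,k}}{s_{i,k}}(\bar z_{i,k}-\bar z_{i,k-1}).
\end{equation}
Terms multiplied by $s_{i,0}=0$ are omitted. We also use the identity
\begin{equation}\label{eq:three}
2\langle c-z,z-u\rangle=\|u-c\|^2-\|u-z\|^2-\|z-c\|^2.
\end{equation}

\subsection{Technical assumptions}
\begin{assumption}\label{as1}
The function $r$ is proper, closed and convex. Each $f_i:\RR^d\to\RR$ is convex, and there are $L_i>0$ and $\delta_i\ge0$ such that
$$f_i(x)\le f_i(y)+\langle\nabla f_i(y),x-y\rangle+\frac{L_i}2\|x-y\|^2+\delta_i,\quad\forall x,y,$$
where $\nabla f_i(y)$ is the subgradient returned by the oracle.
\end{assumption}
\begin{assumption}\label{as2}
The weights satisfy $\eta_i\ge L_i\alpha_{i,k}^2/s_{i,k}$ for all $i$ and $k$.
\end{assumption}
A term with an $L_i$-Lipschitz gradient satisfies Assumption \ref{as1} with $\delta_i=0$. Allowing $\delta_i>0$, as in \cite{DGN}, covers nonsmooth terms too. Assumption \ref{as2} does not couple different oracles.

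\subsection{Convergence results of Algorithm \ref{alg}}
The first estimate is the usual one for accelerated methods \cite{AT,Tse}, applied to window means.

\begin{proposition}[One-oracle result]\label{prop:one}
Under Assumptions \ref{as1} and \ref{as2}, for every $i$ and $u$,
$$f_i(\bar x)-f_i(u)\le\sum_{k=1}^{N_i}\Big(\alpha_{i,k}\langle g_{i,k},\bar z_{i,k}-u\rangle+\frac{\eta_i}2\|\bar z_{i,k}-\bar z_{i,k-1}\|^2+s_{i,k}\delta_i\Big).$$
\end{proposition}
\begin{proof}
Drop the index $i$. The affine function $\ell_k(x)=f(\hat x_k)+\langle g_k,x-\hat x_k\rangle$ lies below $f$. By Assumption \ref{as1} and \eqref{eq:rel},
\begin{align*}
s_kf(x_k)&\le s_{k-1}\ell_k(x_{k-1})+\alpha_k\ell_k(\bar z_k)+\frac{L\alpha_k^2}{2s_k}\|\bar z_k-\bar z_{k-1}\|^2+s_k\delta\\
&\le s_{k-1}f(x_{k-1})+\alpha_kf(u)+\alpha_k\langle g_k,\bar z_k-u\rangle+\frac\eta2\|\bar z_k-\bar z_{k-1}\|^2+s_k\delta.
\end{align*}
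Sum over $k$, and use $s_0=0$ and $s_N=\sum_k\alpha_k=1$.
\end{proof}

\begin{proposition}\label{prop:prox}
For arbitrary vectors $g_{i,k}$ and every $u\in\operatorname{dom}r$, the iterates \eqref{eq:step} satisfy
\begin{multline*}
r(\bar x)-r(u)+\sum_{i,k}\alpha_{i,k}\langle g_{i,k},\bar z_{i,k}-u\rangle\\
\le\sum_i\frac{\eta_i}2\Big(\|u-x^0\|^2-\|u-\bar z_{i,N_i}\|^2-\sum_k\|\bar z_{i,k}-\bar z_{i,k-1}\|^2\Big).
\end{multline*}
\end{proposition}
\begin{proof}
Fix $s\in(0,1]$, and let $k_i$ index the window of oracle $i$ that contains $s$. The optimality condition of \eqref{eq:step} and \eqref{eq:three} give
\begin{multline*}
r(z(s))-r(u)+\sum_i\langle g_{i,k_i},z(s)-u\rangle\\
\le\sum_i\frac{\eta_i}{2\alpha_{i,k_i}}\big(\|u-\bar z_{i,k_i-1}\|^2-\|u-z(s)\|^2-\|z(s)-\bar z_{i,k_i-1}\|^2\big).
\end{multline*}
Integrate over $s$, splitting the integral of the $i$-th summand along the grid of oracle $i$. By Jensen's inequality, $\int_0^1r(z(s))\,ds\ge r(\bar x)$, and the $k$-th window of oracle $i$ contributes to the right side at most
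$$\frac{\eta_i}2\big(\|u-\bar z_{i,k-1}\|^2-\|u-\bar z_{i,k}\|^2-\|\bar z_{i,k}-\bar z_{i,k-1}\|^2\big).$$
The first two terms telescope in $k$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let Assumption \ref{as1} hold, let $N_1,\ldots,N_m$ be any positive integers, and take
\begin{equation}\label{eq:grid}
s_{i,k}=\frac{k(k+1)}{N_i(N_i+1)},\qquad\eta_i=\frac{4L_i}{(N_i+1)^2}.
\end{equation}
Then for every $u\in\operatorname{dom}r$, the output of Algorithm \ref{alg} satisfies
\begin{equation}\label{eq:main}
F(\bar x)-F(u)\le\sum_{i=1}^m\Big(\frac{2L_i\|u-x^0\|^2}{(N_i+1)^2}+N_i\delta_i\Big).
\end{equation}
\end{theorem}
\begin{proof}
We have
$$\frac{\alpha_{i,k}^2}{s_{i,k}}=\frac{4k}{(k+1)N_i(N_i+1)}\le\frac4{(N_i+1)^2},$$
so Assumption \ref{as2} holds. Sum Proposition \ref{prop:one} over $i$ and apply Proposition \ref{prop:prox}. The squared differences of window means cancel, and $\sum_ks_{i,k}\le N_i$.
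\end{proof}

\section{How to choose the mixing matrices}\label{sec:choose}
The matrices $W^i$ are determined by the grids. As in \cite{Xu}, we choose them to make the proximal terms small.

\subsection{Finding the grids by solving SDP}
By a Schur complement, the smallest ratio $\eta_i/L_i$ allowed by Assumption \ref{as2} for a budget $N$ is the value of
\begin{equation}\label{eq:sdp}
\min_{\sigma,\ 0=s_0\le\cdots\le s_N=1}\sigma\quad\text{s.t.}\quad
\begin{bmatrix}\sigma&s_k-s_{k-1}\\s_k-s_{k-1}&s_k\end{bmatrix}\succeq0,\quad k=1,\ldots,N.
\end{equation}
This problem depends neither on the data nor on the other oracles. Any feasible point has $\sqrt{s_k}-\sqrt{s_{k-1}}\le\sqrt\sigma$, and summing over $k$ gives $\sigma\ge1/N^2$. So the explicit grid \eqref{eq:grid} is within a factor of four of the optimum.

\subsection{Special cases}\label{sec:special}
\begin{itemize}
\item If all $N_i$ are equal, all oracles are called at the same points. The method is then fully Jacobian and reduces to the accelerated method of \cite{AT,Tse}.
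\item Suppose $\|\nabla f_i(x)-\nabla f_i(y)\|\le H_i\|x-y\|^{\nu_i}$ with $\nu_i\in[0,1]$, and let $R\ge\|x^*-x^0\|$ for a minimizer $x^*$. For $a\ge0$ and $b>0$ we have $a^{1+\nu}\le b^{1+\nu}+b^{\nu-1}a^2$. Hence Assumption \ref{as1} holds with $L_i=2H_ib_i^{\nu_i-1}$ and $\delta_i=H_ib_i^{1+\nu_i}$. Taking $b_i=RN_i^{-3/2}$ in \eqref{eq:main} gives
$$F(\bar x)-F(x^*)\le5\sum_iH_iR^{1+\nu_i}N_i^{-(1+3\nu_i)/2}.$$
For $m=2$ and $(\nu_1,\nu_2)=(1,0)$, these are the rates of \cite{Lan}.
\item Suppose $F$ is $\mu$-strongly convex, all $\delta_i=0$, and $\sum_iL_i/(N_i+1)^2\le\mu/8$. Then \eqref{eq:main} gives $\|\bar x-x^*\|^2\le\frac12\|x^0-x^*\|^2$, so restarting yields linear convergence.
\end{itemize}

\subsection{Different mixing matrices}
Proposition \ref{prop:prox} holds for arbitrary grids and vectors, so oracles of another kind can share the clock. Let $G_l$ be monotone and $M_l$-Lipschitz operators on $\RR^d$, with $M_l>0$ and budgets $N_l'$. Add each $G_l$ to Algorithm \ref{alg} as a further oracle, with the uniform grid $k/N_l'$, the weight $\eta_l'=2M_l/N_l'$, and the reflected values of \cite{MT}:
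$$g_{l,k}=2G_l(\bar z_{l,k-1})-G_l(\bar z_{l,k-2}),\qquad\bar z_{l,-1}=\bar z_{l,0}=x^0.$$
This takes $N_l'$ evaluations of $G_l$.

\begin{proposition}
In the setting of Theorem \ref{thm:upper} with all $\delta_i=0$, for every $u\in\operatorname{dom}r$,
$$F(\bar x)-F(u)+\sum_l\langle G_l(u),\bar x-u\rangle\le\Big(\sum_i\frac{2L_i}{(N_i+1)^2}+\sum_l\frac{M_l}{N_l'}\Big)\|u-x^0\|^2.$$
\end{proposition}
\begin{proof}
Drop the index $l$ and write $N=N_l'$. Put $\Delta_k=G(\bar z_k)-G(\bar z_{k-1})$, so that $\Delta_0=0$ and $G(\bar z_k)=g_k+\Delta_k-\Delta_{k-1}$. Monotonicity, summation by parts and Young's inequality give
\begin{align*}
N\langle G(u),\bar x-u\rangle&\le\sum_{k=1}^N\langle G(\bar z_k),\bar z_k-u\rangle\\
&=\sum_{k=1}^N\langle g_k,\bar z_k-u\rangle+\langle\Delta_N,\bar z_N-u\rangle-\sum_{k=1}^N\langle\Delta_{k-1},\bar z_k-\bar z_{k-1}\rangle\\
&\le\sum_{k=1}^N\langle g_k,\bar z_k-u\rangle+\frac M2\|\bar z_N-u\|^2+M\sum_{k=1}^N\|\bar z_k-\bar z_{k-1}\|^2.
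\end{align*}
After division by $N$, the last two terms are absorbed by the negative terms in Proposition \ref{prop:prox}, because $M/N=\eta'/2$. Combine this with Proposition \ref{prop:one}.
\end{proof}

\section{Lower complexity bounds}\label{sec:lower}
Let $x^0=0$. A \emph{deterministic method} chooses each index $i$, each query point, and its output $\hat x$ as arbitrary functions of the earlier answers. Fix numbers $L_i\ge0$, not all zero, and real numbers $N_i\ge1$. Put
$$\Sigma=\sum_iL_i/N_i^2,$$
and let a call to oracle $i$ have the \emph{price} $L_i/N_i^3$. A method that calls each oracle $i$ at most $N_i$ times pays at most $\Sigma$. Our bounds restrict only the total price, so they also cover methods that divide their budget adaptively.

Limits on the price and on the number of calls are imposed for every sequence of answers. This is no loss, since a method can be stopped when it is about to exceed them.

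\subsection{An inequality for chains with many scales}
Let $\Lambda_1,\ldots,\Lambda_p$ and $\vartheta_1,\ldots,\vartheta_p$ be positive numbers with
\begin{equation}\label{eq:levels}
\Lambda_1+\cdots+\Lambda_{j-1}\le\Lambda_j\ \text{ for all }j,\qquad\sum_j\vartheta_j\le1.
\end{equation}
A \emph{chain} consists of cells $0,1,\ldots,T+1$. The two end cells have mass $\theta_0=\theta_{T+1}=1$. Every other cell $t$ has a label $j\in\{1,\ldots,p\}$ and mass $\theta_t=\vartheta_j$.

Let $B_j$ consist of the two end cells and the cells labelled $j$. A \emph{$j$-link} is the set of cells between two consecutive elements of $B_j$, both included. Thus every cell lies in one or two $j$-links. For a link $I$ and real values $\xi=(\xi_t)$, define
$$q_I(\xi)=\min_{y\in\RR}\sum_{t\in I}\theta_t(\xi_t-y)^2.$$

\begin{lemma}\label{lem:chain}
Let $V=\sum_{t=0}^{T+1}\theta_t$ and $\Gamma=\big(\sum_j\vartheta_j^{2/3}\Lambda_j^{1/3}\big)^3$. For every chain and every $\xi$,
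$$\sum_j\Lambda_j\sum_{j\text{-links }I}q_I(\xi)\ \ge\ \frac{\Gamma}{900\,V}(\xi_0-\xi_{T+1})^2.$$
\end{lemma}
\begin{proof}
By shifting and scaling, assume $\xi_0=1$ and $\xi_{T+1}=0$. Let $y_I$ be the minimizer in $q_I$, which we call the center of $I$. Project all $\xi_t$ and $y_I$ onto $[0,1]$. This increases no difference $|\xi_t-y_I|$, so it suffices to bound
$$\cE=\sum_t\theta_tQ_t,\qquad\text{where } Q_t=\sum_j\Lambda_j\sum_{j\text{-links }I\ni t}(\xi_t-y_I)^2.$$
An inner cell belongs to exactly one $B_j$, and $\sum_j\vartheta_j\le1$. Therefore
\begin{equation}\label{eq:split}
\sum_j\vartheta_j\sum_{t\in B_j}Q_t\le\cE,\qquad\sum_j\vartheta_j|B_j|\le V.
\end{equation}

\emph{Step 1: passing from cells to values.} Let $Y_j$ consist of $0$, $1$ and the centers of the $j$-links. The components of $[0,1]\setminus Y_j$ are the \emph{$j$-gaps}, and there are at most $|B_j|$ of them. For $v\in[0,1]$ let $e_j(v)=\operatorname{dist}(v,Y_j)$, and for $v\notin Y_j$ let $\ell_j(v)$ be the length of the $j$-gap containing $v$. Put
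$$A_j(v)=\sum_{l\le j}\Lambda_le_l(v)^2,\qquad A_0=0.$$
Each $e_l$ is $1$-Lipschitz, so by \eqref{eq:levels} the function $\sqrt{A_{j-1}}$ is $\sqrt{\Lambda_j}$-Lipschitz. Hence
\begin{equation}\label{eq:lip}
A_{j-1}(v)\le2A_{j-1}(v')+2\Lambda_j(v-v')^2,\quad\forall v,v'\in[0,1].
\end{equation}

\emph{Step 2: one level.} Fix $j$. We claim that
\begin{equation}\label{eq:claim}
\int_0^1\frac{A_j(v)}{\ell_j(v)}\,dv\le9\sum_{t\in B_j}Q_t.
\end{equation}
Write $B_j=\{t_0<\cdots<t_n\}$. Let $y_1,\ldots,y_n$ be the centers of the $j$-links in order, and put $y_0=1=\xi_{t_0}$ and $y_{n+1}=0=\xi_{t_n}$. Every cell lies in some $l$-link for each $l<j$. So for $0\le k\le n$,
$$Q_{t_k}\ge A_{j-1}(\xi_{t_k})+\Lambda_j(\xi_{t_k}-y_k)^2+\Lambda_j(\xi_{t_k}-y_{k+1})^2.$$
Together with \eqref{eq:lip}, this gives
\begin{equation}\label{eq:two}
\Lambda_j(y_k-y_{k+1})^2\le2Q_{t_k},\qquad A_{j-1}(y_k)\le2Q_{t_k}.
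\end{equation}
The sequence $y_0,\ldots,y_{n+1}$ goes from $1$ to $0$ and never enters a gap. Thus every gap $J$ lies between $y_k$ and $y_{k+1}$ for some $k$. The gaps are disjoint, so
$$\Lambda_j\sum_J|J|^2\le\Lambda_j\sum_{k=0}^n(y_k-y_{k+1})^2\le2\sum_{t\in B_j}Q_t.$$
The right endpoint of a gap $J$ is some $y_k$ with $k\le n$, and different gaps have different right endpoints. For $v\in J$ we have $e_j(v)\le|J|/2$, so \eqref{eq:lip} and \eqref{eq:two} yield
$$A_j(v)\le2A_{j-1}(y_k)+\tfrac94\Lambda_j|J|^2\le4Q_{t_k}+\tfrac94\Lambda_j|J|^2.$$
The integral in \eqref{eq:claim} is at most $\sum_J\sup_JA_j\le(4+\frac92)\sum_{t\in B_j}Q_t$. This proves the claim.

\emph{Step 3: adding the levels.} Let $\kappa>0$. The integral $\int_0^1dv/\ell_j(v)$ is the number of $j$-gaps. Hence \eqref{eq:split} and \eqref{eq:claim} give
$$X:=\sum_j\int_0^1\frac{\vartheta_j(\kappa+A_j)}{\ell_j}\,dv\le\kappa V+9\cE.$$
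Since $\Lambda_je_j^2=A_j-A_{j-1}$, telescoping gives
$$Z:=\sum_j\int_0^1\frac{\Lambda_je_j^2}{(\kappa+A_j)^2}\,dv\le\int_0^1\sum_j\Big(\frac1{\kappa+A_{j-1}}-\frac1{\kappa+A_j}\Big)dv\le\frac1\kappa.$$
On each gap, the mean of $(e_j/\ell_j)^{2/3}$ is $2\int_0^{1/2}u^{2/3}du=\frac35\,2^{-2/3}$. H\"older's inequality with exponents $3/2$ and $3$ now yields
$$\tfrac35\,2^{-2/3}\,\Gamma^{1/3}=\sum_j\int_0^1\vartheta_j^{2/3}\Lambda_j^{1/3}(e_j/\ell_j)^{2/3}\,dv\le X^{2/3}Z^{1/3}.$$
Thus $X\ge\frac12(\frac35)^{3/2}\sqrt{\Gamma\kappa}\ge\frac15\sqrt{\Gamma\kappa}$, and so $9\cE\ge\frac15\sqrt{\Gamma\kappa}-\kappa V$. The choice $\kappa=\Gamma/(100V^2)$ gives $9\cE\ge\Gamma/(100V)$.
\end{proof}

\subsection{Convex problems}
\begin{theorem}\label{thm:lower}
Let $r=0$, $R>0$ and $d\ge3\bar n+2$. Consider a deterministic method that makes at most $\bar n$ calls and pays at most $\Sigma$. There are convex quadratic functions $f_i$ on $\RR^d$, with $L_i$-Lipschitz gradients, such that $F$ has a minimizer of norm at most $R$ and
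$$F(\hat x)-\min F\ge10^{-7}R^2\sum_{i=1}^m\frac{L_i}{N_i^2}.$$
\end{theorem}
\begin{proof}
\emph{Step 1: the levels.} The \emph{weight} of a set of indices is the sum of their $L_i$. Sort the indices into the classes $\{i:2^a\le N_i<2^{a+1}\}$ for $a=0,1,\ldots$, and give class $a$ the scale $2^{-a}$. Going through the classes in this order, keep the first one of positive weight. After that, keep each class whose weight is at least twice that of the last one kept.

Let $\cG_1,\ldots,\cG_p$ be the kept classes, with weights $\Lambda_j$ and scales $h_j$. Set
$$\Gamma=\sum_j\Lambda_jh_j^2,\qquad\vartheta_j=\Lambda_jh_j^3/\Gamma.$$
Then \eqref{eq:levels} holds, and $\Gamma$ agrees with the quantity in Lemma \ref{lem:chain}. The discarded classes that follow $\cG_j$, up to the next kept class, contribute at most $2\Lambda_jh_j^2\sum_{a\ge1}4^{-a}=\frac23\Lambda_jh_j^2$ to $\Sigma$. Hence $\Gamma\ge\frac35\Sigma$.

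\emph{Step 2: the functions.} Suppose we are given a chain, orthonormal vectors $v_1,\ldots,v_{T+1}$, and for every $j$-link a set of \emph{carriers} in $\cG_j$ of weight at least $\Lambda_j/2$. With $\rho=R/\sqrt{28}$, define
$$\xi_0(x)=\rho,\qquad\xi_t(x)=\langle v_t,x\rangle/\sqrt{\theta_t}\quad(t\ge1),\qquad
f_i(x)=\frac{L_i}4\sum_{I\text{ carried by }i}q_I(\xi(x)).$$
In particular $f_i=0$ if $i$ is in no kept class.

The number $q_I(\xi)$ is the squared distance from $(\sqrt{\theta_t}\,\xi_t)_{t\in I}$ to a line. So $q_I(\xi(x))$ is a convex quadratic in $x$, with Hessian at most $2\sum_{t\in I,\,t\ge1}v_tv_t^\top$. A cell lies in at most two $j$-links, and therefore $\nabla f_i$ is $L_i$-Lipschitz.

\emph{Step 3: answering the calls.} We build the chain while the method runs, using the phases of \cite{WS} within each class. Each $\cG_j$ has an open link, which initially starts at cell $0$, and a set of marked indices, which is initially empty. Calls outside the kept classes are answered with zero. Consider a call to $i\in\cG_j$ at a point $x$.
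\begin{enumerate}
\item[(a)] If the marked indices of $\cG_j$ together with $i$ have weight at most $\Lambda_j/2$, mark $i$.
\item[(b)] Otherwise append a cell $t$ with label $j$. Choose a unit vector $v_t$ orthogonal to all earlier $v$'s and to all query points so far, including $x$. Close the open $j$-link at $t$, and let the unmarked indices of $\cG_j$ carry it. Then clear the marks of $\cG_j$ and open a new $j$-link at $t$.
\end{enumerate}
In both cases, answer with the value and gradient at $x$ of $\frac{L_i}4\sum q_I(\xi(\cdot))$, summed over the closed links carried by $i$.

When the method outputs $\hat x$, append the end cell $T+1$. Choose $v_{T+1}$ orthogonal to all earlier $v$'s, all query points and $\hat x$. Close all open links there, with the unmarked indices as carriers. The dimension is large enough for these choices. The marked indices of $\cG_j$ never have weight above $\Lambda_j/2$, so all carrier sets are as required in Step 2.

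The answers agree with the final functions. To see this, take a call $(i,x)$ and a link $I$ carried by $i$ that was not closed when the call was answered. In case (a), $i$ is marked and does not carry the open link, so all cells of $I$ are appended later. In case (b), $I$ starts at the cell just appended or later. Either way, $\xi_t(x)=0$ for all $t\in I$. The nonnegative function $q_I(\xi(\cdot))$ then vanishes at $x$, and so does its gradient.

\emph{Step 4: the estimate.} Each cell with label $j$ concludes a phase in which indices of $\cG_j$ of total weight above $\Lambda_j/2$ were called. Since $N_i<2/h_j$ on $\cG_j$, those calls cost more than $\Lambda_jh_j^3/16=\Gamma\vartheta_j/16$. No call belongs to two phases. Hence the inner cells have total mass at most $16\Sigma/\Gamma\le80/3$, and $V<29$. By Lemma \ref{lem:chain}, for every $x$,
\begin{equation}\label{eq:stage}
\sum_if_i(x)\ge\frac18\sum_j\Lambda_j\sum_{j\text{-links }I}q_I(\xi(x))\ge\frac{\Sigma}{348000}\big(\xi_0(x)-\xi_{T+1}(x)\big)^2.
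\end{equation}
The point $x^*=\rho\sum_{t\ge1}\sqrt{\theta_t}\,v_t$ has $\xi_t(x^*)=\rho$ for all $t$. So $F(x^*)=0=\min F$, and $\|x^*\|^2=\rho^2(V-1)\le R^2$. Finally, $\xi_{T+1}(\hat x)=0$, so \eqref{eq:stage} gives $F(\hat x)\ge R^2\Sigma/(28\cdot348000)\ge10^{-7}R^2\Sigma$.
\end{proof}

\subsection{Strongly convex problems}
\begin{theorem}\label{thm:sc}
Let $r(x)=\frac\mu2\|x\|^2$ with $0<\mu\le\Sigma/(2\cdot10^7)$, and let $d\ge3\bar n+2$. Consider a deterministic method that makes at most $\bar n$ calls and pays at most $P\Sigma$. There are convex quadratic functions $f_i$, with $L_i$-Lipschitz gradients, such that the minimizer $x^*$ of $F$ is nonzero and
$$\|\hat x-x^*\|^2\ge\tfrac1{29}\,9^{-2P-1}\|x^*\|^2.$$
\end{theorem}
\begin{proof}
Run the previous construction in stages, with $\rho=1$. Just before a call that would raise the price of the current stage above $\Sigma$, end the stage. To do so, append an end cell whose vector is orthogonal to all earlier $v$'s and query points, and close all links there. Then clear all marks and start a new chain at this cell. The last stage ends at the output, as before.

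The smoothness and consistency arguments are unchanged. A single call costs at most $\Sigma$, and two consecutive stages cost more than $\Sigma$. So the number $K$ of stages is at most $2P+1$. Each stage is a chain of mass below $29$ and satisfies \eqref{eq:stage}.

The minimizer $x^*$ lies in the span of the $v_t$. Write $\xi_t=\xi_t(x^*)$, and let $a_0=1,a_1,\ldots,a_K$ be its values at the end cells. Replacing every $\xi_t$ by $\max\{\xi_t,0\}$ does not increase $F$. Neither does replacing $\xi_t$ by $\min\{\xi_t,a_k\}$ at all cells after the $k$-th end cell. By uniqueness of the minimizer, $0\le\xi_t\le a_k$ at all those cells.

Fix $k\in\{1,\ldots,K\}$, and put $D=a_{k-1}-a_k\ge0$ and $b_k=\sum_{l\ge k}a_l$. Let $\Phi_k$ be the contribution of stage $k$ to $\sum_if_i(x^*)$. By \eqref{eq:stage} and the bound on $\mu$, we have $\Phi_k\ge29\mu D^2$.

Perturb $\xi_t$ by $\epsilon(a_{k-1}-\xi_t)$ in stage $k$, and by $\epsilon D$ at all later cells. This multiplies $\Phi_k$ by $(1-\epsilon)^2$ and leaves the contributions of the other stages unchanged. The derivative of $F$ at $\epsilon=0$ vanishes, so
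$$2\Phi_k=\mu\sum_{t\text{ in stage }k}\theta_t\xi_t(a_{k-1}-\xi_t)+\mu D\sum_{t\text{ later}}\theta_t\xi_t\le29\mu\Big(\frac{a_{k-1}^2}4+Db_k\Big).$$
Thus $2D^2\le a_{k-1}^2/4+Db_k$. If $D>a_{k-1}/2$, this gives $D\le b_k$ and hence $a_{k-1}\le2b_k$. Otherwise $a_{k-1}\le2a_k\le2b_k$.

In both cases $b_{k-1}\le3b_k$, so $a_K\ge3^{-K}b_0>0$, where $b_0=\sum_{l\ge0}a_l$. Moreover $\|x^*\|^2\le29\sum_la_l^2\le29b_0^2$. The vector of the last cell is orthogonal to $\hat x$, and therefore $\|\hat x-x^*\|^2\ge a_K^2\ge9^{-K}\|x^*\|^2/29$.
\end{proof}

\subsection{Optimal budgets and costs}
We now take $L_i>0$ and consider guarantees that hold in every dimension. Theorems \ref{thm:upper} and \ref{thm:lower} answer the question of the introduction. For integer budgets $N_i\ge1$, the best deterministic guarantee lies between $10^{-7}R^2\Sigma$ and $2R^2\Sigma$.

\begin{corollary}\label{cor:cost}
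Let $r=0$ in (i) and (ii). Suppose a call to oracle $i$ costs $c_i>0$, and put
$$C=\sum_ic_i,\qquad S=\sum_i(c_i^2L_i)^{1/3}.$$
\begin{enumerate}
\item[(i)] Let $\eps\le R^2\min_iL_i$ and $\omega\ge1$. A deterministic method can guarantee error $\eps$ with at most $\omega R\sqrt{L_i/\eps}$ calls to each oracle $i$ if $\omega\ge\sqrt{2m}$, and only if $\omega\ge\sqrt{10^{-7}m}$.
\item[(ii)] For $\eps<\frac12R^2\sum_iL_i$, the least worst-case cost of deterministically guaranteeing error $\eps$ is $\Theta\big(C+S^{3/2}R/\sqrt\eps\big)$.
\item[(iii)] Let $r=\frac\mu2\|\cdot\|^2$ with $0<2\cdot10^7\mu\le S\min_i(L_i/c_i)^{2/3}$, and let $\eps\le10^{-3}$. The least worst-case cost of deterministically guaranteeing $\|\hat x-x^*\|^2\le\eps\|x^*\|^2$ is $\Theta\big(S^{3/2}\mu^{-1/2}\log(1/\eps)\big)$.
\end{enumerate}
All hidden constants are universal.
\end{corollary}
\begin{proof}
(i) Apply Theorem \ref{thm:upper} with $N_i=\lfloor R\sqrt{2mL_i/\eps}\rfloor$. Apply Theorem \ref{thm:lower} with $N_i=\omega R\sqrt{L_i/\eps}$, for which $R^2\Sigma=m\eps/\omega^2$.

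For (ii) and (iii), let $N_i(\lambda)=\lambda(L_i/c_i)^{1/3}$. Then
$$\sum_ic_iN_i(\lambda)=\lambda S,\qquad\sum_i\frac{L_i}{N_i(\lambda)^2}=\frac S{\lambda^2},\qquad\frac{L_i}{N_i(\lambda)^3}=\frac{c_i}{\lambda^3}.$$

(ii) With $\lambda=R\sqrt{2S/\eps}$ and budgets $\lceil N_i(\lambda)\rceil$, Algorithm \ref{alg} has error at most $\eps$ and cost at most $C+\lambda S$.

Conversely, let a method guarantee error $\eps$ at worst-case cost $B$. Run it on $f_i=\frac{L_i}2\|x\|^2$. If some oracle is never called, subtract $(\sum_lL_l)\langle w,x\rangle$ from that term, where $\|w\|=R$ and $\langle w,\hat x\rangle\le0$. The minimizer is then $w$, and the error is at least $\frac12R^2\sum_lL_l>\eps$. So every oracle is called, and $B\ge C$.

Now take $\lambda=2B/S$ and $\mathcal I=\{i:N_i(\lambda)\ge1\}$. The indices outside $\mathcal I$ contribute at most $C\le B$ to $\sum_ic_iN_i(\lambda)=2B$. Hence
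$$\sum_{i\in\mathcal I}\frac{L_i}{N_i(\lambda)^2}=\frac1{\lambda^3}\sum_{i\in\mathcal I}c_iN_i(\lambda)\ge\frac B{\lambda^3},$$
and $B/\lambda^3$ bounds the price paid by the method. Theorem \ref{thm:lower}, with $(L_i,N_i)$ replaced by $(0,1)$ outside $\mathcal I$, gives $\eps\ge10^{-7}R^2S^3/(8B^2)$.

(iii) Take $\lambda^2=S/(2\cdot10^7\mu)$. Then all $N_i(\lambda)\ge1$, so $C\le\lambda S$. Theorem \ref{thm:sc} applies to a method of cost $B$ with $P=B/(\lambda S)$, and gives the lower bound. For the upper bound, restart as in section \ref{sec:special} with budgets $\lceil N_i(\sqrt{8S/\mu})\rceil$. Each of the $\lceil\log_2(1/\eps)\rceil$ runs costs at most $C+\sqrt{8/\mu}\,S^{3/2}$.
\end{proof}

With unit costs, the optimal deterministic frequencies are proportional to $L_i^{1/3}$. The factor $\sum_i\sqrt{L_i}$ of randomized methods \cite{JST} becomes $(\sum_iL_i^{1/3})^{3/2}$, which is larger by a factor between $1$ and $\sqrt m$. For equal $L_i$ we recover the deterministic first-order bound of \cite{WS}.

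\section{Conclusions}\label{sec:concl}
We have determined, up to a universal constant, the accuracy that deterministic methods can guarantee on a sum of smooth convex functions when each oracle has its own budget. It is attained by a single-loop method in which each oracle has its own mixing matrix and proximal term. The matching lower bound shows that errors at different frequencies accumulate.

The results are theoretical, and we report no numerical experiments. The constant in the lower bound is not optimized. The lower bounds cover smooth terms only, so we do not claim that the additive bounds for nonsmooth terms and monotone operators are tight for all budgets. The analogous question for the partial gradients of one nonseparable function, treated for two blocks in \cite{KGM}, is not settled here.

\begin{thebibliography}{99}
\bibitem{AT} A. Auslender and M. Teboulle. Interior gradient and proximal methods for convex and conic optimization. \emph{SIAM J. Optim.}, 16, 2006.
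\bibitem{DGN} O. Devolder, F. Glineur, and Y. Nesterov. First-order methods of smooth convex optimization with inexact oracle. \emph{Math. Program.}, 146, 2014.
\bibitem{Gri} B. Grimmer. On optimal universal first-order methods for minimizing heterogeneous sums. \emph{Optim. Lett.}, 18, 2024.
\bibitem{Iva} A. Ivanova, P. Dvurechensky, E. Vorontsova, D. Pasechnyuk, A. Gasnikov, D. Dvinskikh, and A. Tyurin. Oracle complexity separation in convex optimization. \emph{J. Optim. Theory Appl.}, 193, 2022.
\bibitem{JST} Y. Jin, A. Sidford, and K. Tian. Sharper rates for separable minimax and finite sum optimization via primal-dual extragradient methods. In \emph{COLT}, 2022.
\bibitem{KBBGS} D. Kovalev, A. Beznosikov, E. Borodich, A. Gasnikov, and G. Scutari. Optimal gradient sliding and its application to optimal distributed optimization under similarity. In \emph{NeurIPS}, 2022.
\bibitem{KB} D. Kovalev and E. Borodich. On linear convergence in smooth convex-concave bilinearly-coupled saddle-point optimization: lower bounds and optimal algorithms. arXiv preprint, 2024.
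\bibitem{KGM} D. Kovalev, A. Gasnikov, and G. Malinovsky. An optimal algorithm for strongly convex min-min optimization. arXiv preprint, 2022.
\bibitem{Lan} G. Lan. Gradient sliding for composite optimization. \emph{Math. Program.}, 159, 2016.
\bibitem{LO} G. Lan and Y. Ouyang. Accelerated gradient sliding for structured convex optimization. \emph{Comput. Optim. Appl.}, 82, 2022.
\bibitem{LS} X. Li and R. Sun. Tight complexity of randomly permuted coordinate descent. arXiv:2612.09654, 2026.
\bibitem{MT} Y. Malitsky and M. K. Tam. A forward-backward splitting method for monotone inclusions without cocoercivity. \emph{SIAM J. Optim.}, 30, 2020.
\bibitem{NY} A. Nemirovski and D. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem{Nes} Y. Nesterov. \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.
\bibitem{SY} R. Sun and Y. Ye. Worst-case complexity of cyclic coordinate descent: $O(n^2)$ gap with randomized version. arXiv:1604.07130, 2016.
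\bibitem{Tse} P. Tseng. On accelerated proximal gradient methods for convex-concave optimization. Manuscript, 2008.
\bibitem{WS} B. Woodworth and N. Srebro. Tight complexity bounds for optimizing composite objectives. In \emph{NIPS}, 2016.
\bibitem{Xu} Y. Xu. Hybrid Jacobian and Gauss-Seidel proximal block coordinate update methods for linearly constrained convex programming. arXiv:1608.03928, 2016.
\bibitem{ZJ} J. Zhang and P. Jaillet. Multi-timescale gradient sliding for distributed optimization. arXiv preprint, 2025.
\end{thebibliography}

\end{document}
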